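# A single test element for well-centered overrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinzer and Roitman proved that a finitely generated flat well-centered overring of a domain $A$ is a localization of $A$, provided the integral closure of $A$ is an intersection of valuation rings of finite character. We give a short direct proof, which applies well-centeredness to one explicit element. The same argument proves their theorem on simple overrings, and proves the Noetherian case without the Mori–Nagata theorem. An independent final section shows that the hypothesis on $A$ cannot be dropped, answering their closing question.

## 1. Introduction

Let $A$ be a domain with fraction field $K$ and integral closure $A'$. An *overring* of $A$ is a ring $B$ with $A\subseteq B\subseteq K$. It is *well-centered* on $A$ if for each $b\in B$ there is a unit $u$ of $B$ with $ub\in A$. It is *almost well-centered* if for each $b\in B$ there are a unit $u$ of $B$ and an integer $k\ge1$ with $ub^k\in A$. A family of valuation overrings has *finite character* if each nonzero element of $K$ is a unit in all but finitely many of them.

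Every localization is flat and well-centered. We prove the following converse.

**Theorem 1.** *Let $B=A[b_1,\dots,b_n]$ be a flat overring of a domain $A$. Assume one of the following:*

* *(a) $A'$ is the intersection of a family of valuation overrings of finite character;*
* *(b) $n=1$;*
* *(c) $A$ is Noetherian.*

*If $B$ is well-centered on $A$, or merely almost well-centered, then $B=A[1/s]$ for some nonzero $s\in A$.*

### Previous results

For well-centered $B$, Theorem 1 is due to Heinzer and Roitman. Case (a) is their main theorem [HR, Theorem 4.15]. It allows valuations of any rank and includes the case where $A'$ is a Krull domain. They deduce (c) from (a) and the Mori–Nagata theorem [HR, Corollary 4.16]. Case (b), including its almost well-centered form, is [HR, Corollaries 4.2 and 4.3].

I know of no other proof of (a) in the literature. Theirs has three stages.

1. They show that $B$ is a localization of $A'\cap B$. This is done by localizing the base ring, discarding redundant valuation rings, and deriving a contradiction from a lemma of Gilmer and Heinzer [HR, Theorem 4.13].
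2. They deduce that $B$ is generated over $A$ by one unit [HR, Lemma 4.14]. This uses flatness over intermediate rings and Richman's theorem that a flat integral overring is trivial [R, Proposition 2].
3. They apply a separate theorem on flat overrings generated by a unit [HR, Theorem 4.1].

They end by asking whether the conclusion holds for every domain $A$. Mahdou and Mimouni [MM, Question 3] restate this question and study it for trivial ring extensions.

### What is new

Our proof of (a) is one direct computation. It needs no change of base ring, no reduction to one generator, and no structure theory of flat overrings. It uses only the definition of flatness and the elementary properties of valuations and integral elements.

Two devices come from the earlier proof. One is a sum of powers that prevents cancellation of poles, due to Gilmer and Heinzer and used in [HR, Theorem 4.13]. The other is the use of a conductor, as in [HR, Theorem 4.1].

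The new point is to use the *size* of the poles. If the poles of $b$ are at least as large as those of every generator, then any unit $u$ with $ub\in A$ makes $u,ub_1,\dots,ub_n$ integral simultaneously. The conductor argument then applies directly to $B$, so the intermediate theorems are unnecessary.

Only the choice of $b$ depends on which hypothesis holds. In case (c), prime avoidance supplies $b$, and this removes the Mori–Nagata theorem from the proof. The almost well-centered forms of (a) and (c) require no extra work.

We also answer the question of Heinzer and Roitman.

**Theorem 2.** *There is an integrally closed domain $A$ with a flat well-centered overring $B=A[z,w]$ that is not a localization of $A$.*

Section 2 is the entire proof of the main theorem. Section 3 treats (b) and (c). Section 4 proves Theorem 2 and is not used elsewhere.

## 2. Proof of the main theorem

Assume (a), and put $M=A+Ab_1+\dots+Ab_n$.

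**Step 1.** *There is an element $b\in B$ with the following property:*

$$
\text{if } x\in B \text{ and } xb^k\in M \text{ for some } k\ge1, \text{ then } x \text{ is integral over } A. \tag{T}
$$

Call a valuation $v$ of the given family *bad* if $v(b_j)<0$ for some $j$. There are finitely many bad valuations, and the others are nonnegative on $B$. Put

$$
b=b_1^{N+1}+b_2^{N+2}+\dots+b_n^{N+n}.
$$

If $i\ne j$ and $v(b_i),v(b_j)<0$, then $(N+i)v(b_i)=(N+j)v(b_j)$ for at most one $N$: two solutions would give $v(b_i)=v(b_j)$, and then $i=j$. So for large $N$, each bad $v$ takes its least value on exactly one summand of $b$. Thus $v(b)\le\min_j v(b_j)<0$, and hence $v(b^k)\le v(y)$ for all $y\in M$ and $k\ge 1$. If $x\in B$ and $xb^k\in M$, it follows that $v(x)\ge0$ for every $v$ in the family. Therefore $x\in A'$.

**Step 2.** Choose a unit $u$ of $B$ and $k\ge1$ with $ub^k\in A$. By (T), the elements $u,ub_1,\dots,ub_n$ are integral over $A$. Hence

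$$
C=A[u,ub_1,\dots,ub_n]
$$

is a finitely generated $A$-module, and $B=C[1/u]$.

**Step 3.** Let $J=\{a\in A: aC\subseteq A\}$. Flatness gives $JB=B$. Indeed, write $C=\sum_{i=1}^{\ell}Ay_i$, and choose $0\ne c\in A$ with all $cy_i\in A$. Then $J$ is the kernel of the map $A\to(A/cA)^\ell$ given by $a\mapsto(acy_i)_i$. This map becomes zero on tensoring with $B$, because $cy_i\in cB$.

Write $1=\sum a_iz_i$ with $a_i\in J$ and $z_i\in B$. Choose $m\ge0$ with all $u^mz_i\in C$. Then

$$
u^mC\subseteq\sum a_iC\subseteq A.
$$

So the unit $s=u^{m+1}$ of $B$ lies in $A$, as does each $sb_j=u^m(ub_j)$. Therefore $B=A[1/s]$. ∎

## 3. Simple overrings and Noetherian domains

Steps 2 and 3 do not use (a), so it suffices to find $b$ satisfying (T). Note that $B$ is the union of the finitely generated $A$-modules $A=M^0\subseteq M\subseteq M^2\subseteq\cdots$.

**Case (b).** Take $b=b_1$, and suppose that $x\in B$ and $xb^k\in M$. Choose $r$ with $x,xb,\dots,xb^{k-1}\in M^r$. For $k\le i\le r$ we also have $xb^i=(xb^k)b^{i-k}\in M^r$. Thus $xM^r\subseteq M^r$, so $x$ is integral over $A$. ∎

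**Case (c).** We adapt Samuel's construction of superficial elements [ZS, Chapter VIII, §8]. The graded ring

$$
G=A\oplus M/A\oplus M^2/M\oplus\cdots
$$

is generated over $A$ by $n$ elements of degree one, so it is Noetherian. Let $G_+$ be the sum of its components of positive degree.

Homogeneous prime avoidance says that, given finitely many primes not containing $G_+$, some homogeneous element of $G_+$ lies outside all of them [BH, Lemma 1.5.10]. So there are $d\ge1$ and $b\in M^d$ whose class $\beta\in G_d$ avoids every associated prime of $G$ not containing $G_+$.

Every associated prime of the module $(0:_G\beta)$ is associated to $G$ and contains $\beta$, so it contains $G_+$. This finitely generated graded module is therefore killed by a power of $G_+$, and it vanishes in all degrees above some $r\ge0$. Writing $\deg y=\min\{i\ge 0:y\in M^i\}$ for $y\in B$, we obtain

$$
\deg y>r\quad\Longrightarrow\quad\deg(yb)=\deg y+d.
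$$

Suppose that $x\in B$ and $xb^k\in M$. If $\deg x^m>r$ for some $m\ge1$, then

$$
m\ \ge\ \deg\big((xb^k)^m\big)=\deg x^m+kmd\ >\ m,
$$

which is absurd. Hence $A[x]\subseteq M^r$. Since $A$ is Noetherian, $x$ is integral over $A$. ∎

## 4. The hypothesis on $A$ cannot be dropped

We prove Theorem 2. As in [HR, Example 3.24], we force well-centeredness by adjoining indeterminates as units. Here we must also keep the extension flat and finitely generated, while keeping every nonconstant unit of $B$ outside $A$. The ring $A$ will consist of the functions of absolute value at most $1$ on a tower of annuli over $\mathrm{SL}_2$.

### 4.1. Preliminaries

Let $F=\overline{\mathbb Q}$, and let $\Omega$ be an algebraic closure of $F((\pi))$. Give $\Omega$ the $\pi$-adic absolute value, trivial on $F$, with $|\pi|=1/2$. Its value group is $2^{\mathbb Q}$. Put $\mathcal O=\{\tau\in\Omega:|\tau|\le1\}$. An *annulus* is a set $\{\tau\in\Omega:r\le|\tau|\le R\}$ with $r\le R$ in $2^{\mathbb Q}$. We need three standard facts.

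**(F1)** *If $h=\sum h_jT^j\in\Omega[T^{\pm1}]$ has no zero on an annulus, then there is a $j$ with $|h(\tau)|=|h_j\tau^j|$ throughout the annulus.*

Factor $h=cT^j\prod(1-a/T)\prod(1-T/a')$, with all $|a|<r$ and all $|a'|>R$. Expand this product at a point $\tau$ of the annulus. The term $c\tau^j$ has strictly larger absolute value than every other term. Hence $|h(\tau)|=|c\tau^j|=|h_j\tau^j|$.

Let $B_0=F[x,y,z,w]/(xw-yz-1)$ be the coordinate ring of $\mathrm{SL}_2$, with matrix rows $(x,y)$ and $(z,w)$. It is a regular domain.

**(F2)** *An element of $B_0$ with no zero on $\mathrm{SL}_2(F)$ lies in $F^\times$.*

**(F3)** *An element of $\Omega\otimes_FB_0$ with no zero on $\mathrm{SL}_2(\mathcal O)$ has constant absolute value there.*

Over a local ring, $\mathrm{SL}_2$ is generated by the elementary matrices $E_{12}(\tau)$ and $E_{21}(\tau)$. So it suffices to check constancy along the lines $\tau\mapsto\gamma E_{12}(\tau)$ and $\tau\mapsto\gamma E_{21}(\tau)$. A polynomial in $F[T]$ with no zero in $F$ is constant. A polynomial in $\Omega[T]$ with no zero in $\mathcal O$ has the form $c\prod(1-T/a')$ with all $|a'|>1$, so its absolute value on $\mathcal O$ is $|c|$. This proves both facts.

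Now put
$$
B_i=B_0[t_1^{\pm1},\dots,t_i^{\pm1}],\qquad B=\bigcup_iB_i,
$$
where the $t_i$ are indeterminates. The domain $B$ is countable and integrally closed. By (F2), its units are the Laurent monomials $ct^\alpha$ with $c\in F^\times$. List its elements as $f_1,f_2,\dots$, inserting zeros where necessary so that $f_i\in B_{i-1}$.

### 4.2. The tower

Let $D=\operatorname{diag}(\pi,\pi^{-1})$ and $Y_0=D\cdot\mathrm{SL}_2(\mathcal O)$. On $Y_0$ we have $|x|,|y|\le1/2$ and $|z|,|w|\le2$. Starting from $Y_0$, we construct sets $Y_i\subseteq\mathrm{SL}_2(\Omega)\times(\Omega^\times)^i$ with the following properties.

1. Every element of $B_i$ is bounded on $Y_i$, and $Y_i$ contains $Y_0\times\prod_{j=1}^i\{r_j\le|\tau|\le2r_j\}$ for some $r_j\in2^{\mathbb Q}$.
2. If $g\in\Omega\otimes_FB_i$ has no zero on $Y_i$, then $|g|=c|t^\alpha|$ on $Y_i$ for some $c>0$ and $\alpha\in\mathbb Z^i$. If moreover $g\in B_i$, then $c=1$.
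3. The origin of $\mathbb R^i$ is interior to the convex hull of $L_i(Y_i)$, where $L_i=(\log|t_1|,\dots,\log|t_i|)$.
4. For $i\ge1$, the projection of $Y_i$ is exactly $Y_{i-1}$, and some unit $u$ of $B_i$ satisfies $|uf_i|\le1$ on $Y_i$.

**The case $i=0$.** Only (2) needs proof. By (F3), $|g|$ is a constant $c$ on $Y_0$. Suppose that $g\in B_0$. Grade $B_0$ by giving $x,y$ degree $1$ and $z,w$ degree $-1$. Write $g=\sum_{e\ge d}g_e$ in homogeneous components, with $g_d\ne0$.

For $\gamma\in\mathrm{SL}_2(F)$, the value $g(D\gamma)=\sum_e\pi^eg_e(\gamma)$ has absolute value $2^{-d}$ exactly when $g_d(\gamma)\ne0$. This happens for some $\gamma$, hence for all $\gamma$, since $|g|$ is constant. By (F2), $g_d\in F^\times$. So $d=0$ and $c=1$.

**The inductive step.** Put $h=f_i$ if $f_i$ has a zero on $Y_{i-1}$, and $h=0$ otherwise. In either case fix $p\in Y_{i-1}$ with $h(p)=0$. Choose $r=r_i<1$ in $2^{\mathbb Q}$ such that $2r|h|\le1$ on $Y_{i-1}$. For $R\ge2$ in $2^{\mathbb Q}$, to be chosen below, define

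$$
Y_i=\{(q,\tau):q\in Y_{i-1},\ \ r\le|\tau|\le R,\ \ |\tau h(q)|\le1\}.
$$

The fibre over each $q\in Y_{i-1}$ is an annulus containing $\{r\le|\tau|\le2r\}$. Property (1) and the projection statement in (4) follow. For the rest of (4), take $u=t_i$ if $f_i$ has a zero on $Y_{i-1}$. Otherwise (2) for $Y_{i-1}$ gives $|f_i|=|t^\alpha|$, and we take $u=t^{-\alpha}$.

To prove (3), let $H$ be the convex hull of $L_{i-1}(Y_{i-1})$. The convex hull of $L_i(Y_i)$ contains the pyramid with base $H\times\{\log r\}$ and apex $(L_{i-1}(p),\log R)$. Note that $\log r<0<\log R$. The ray from the apex through the origin meets the hyperplane of the base at

$$
\Big(\frac{\log r}{\log R}\,L_{i-1}(p),\ \log r\Big).
$$

Since $0$ is interior to $H$, we can choose $R$ so large that this point is in the relative interior of the base. The origin is then interior to the pyramid.

To prove (2), let $g=\sum_jg_jt_i^j$, with $g_j\in\Omega\otimes_FB_{i-1}$, have no zero on $Y_i$. By (F1), for each $q\in Y_{i-1}$ there is an index $j(q)$ such that

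$$
|g(q,\tau)|=|g_{j(q)}(q)|\,|\tau|^{j(q)}
$$

on the fibre over $q$. Fix $\lambda,\mu\in\Omega$ with $|\lambda|=r$ and $|\mu|=2r$. The functions $g(\cdot,\lambda)$ and $g(\cdot,\mu)$ have no zero on $Y_{i-1}$. By induction there are $c>0$ and $\beta\in\mathbb Z^{i-1}$ such that

$$
2^{j(q)}=\frac{|g(q,\mu)|}{|g(q,\lambda)|}=c\,|t^\beta(q)|\qquad\text{for all }q\in Y_{i-1}.
$$

The left side takes only finitely many values, so (1) forces $\beta=0$. Hence $j(q)$ is a constant $j$, and $|g|=|g_j||t_i|^j$ on $Y_i$. The coefficient $g_j$ has no zero on $Y_{i-1}$, and it lies in $B_{i-1}$ if $g\in B_i$. Applying the inductive hypothesis to $g_j$ proves (2).

### 4.3. Proof of Theorem 2

For $f\in B_i$, put $\|f\|=\sup_{Y_i}|f|$. This is finite by (1) and independent of $i$ by (4). Define

$$
A=\{f\in B:\|f\|\le1\}.
$$

Since $\mathcal O$ is a subring of $\Omega$ that is integrally closed in $\Omega$, the set $A$ is a subring of $B$ that is integrally closed in $B$. As $B$ is integrally closed, so is $A$.

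We have $\|x\|,\|y\|\le1/2$. Hence each $f\in B$ satisfies $(xA+yA)^mf\subseteq A$ for some $m$. Thus $B$ is an overring of $A$, and

$$
f=(xw-yz)^mf\in A[z,w].
$$

So $B=A[z,w]$. It also follows that $B[1/x]=A[1/x]$ and $B[1/y]=A[1/y]$. These rings are flat over $A$, and $xB+yB=B$, so $B$ is flat over $A$. By (4), $B$ is well-centered on $A$.

Finally, (3) gives $\|ct^\alpha\|>1$ whenever $c\in F^\times$ and $\alpha\ne0$. So the only units of $B$ lying in $A$ are the elements of $F^\times$, which are already units of $A$. If $B$ were a localization of $A$, it would therefore equal $A$. But $|w(D)|=2$, so $w\notin A$. ∎

By Theorem 1(b), the number of generators in Theorem 2 is the least possible.
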